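\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Sharp Sobolev regularity and uniqueness of solutions to the Dirichlet problem for least gradient functions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much Sobolev smoothness of the boundary data is needed for a function of least gradient to belong to $W^{1,p}$. Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain whose boundary has positive mean curvature, and let $1\le p\le\infty$. We show that every $f\in W^{s,p}(\bd)$ with $s=\max\{1,2-2/p\}$ is the trace of exactly one least gradient function, and that this function belongs to $W^{1,p}(\Omega)$ and is continuous in $\Omega$. The value of $s$ is optimal for every $p$ and $n$. For finite $p$, estimates of this kind were known only in the plane, and for $2<p<\infty$ ours is new even for the disk. The results also hold with smooth weights, on Riemannian manifolds under a topological condition, and for the non-parametric Plateau problem. Uniqueness and interior continuity hold for all $BV$ data without jump part.
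\end{abstract}

\section{Introduction}

The Dirichlet problem for least gradient functions asks for a function $u\in BV(\Omega)$ of smallest total variation among those with a prescribed trace $f$ on $\bd$. Sternberg, Williams, and Ziemer \cite{SWZ} solved it for continuous data on Euclidean domains whose boundary has positive mean curvature. Their solution is unique and continuous, and it is H\"older continuous if $f$ is. They build it from its superlevel sets, which minimize perimeter by a theorem of Bombieri, De Giorgi, and Giusti \cite{BDG}. Weighted versions of the problem arise in conductivity imaging and were treated in \cite{JMN,Z}. Existence for continuous data persists in doubling metric measure spaces with a Poincar\'e inequality \cite{LMSS}. We refer to \cite{GM} for a general account.

The relation between a least gradient function and its trace is more delicate for rough data. Spradlin and Tamasan \cite{ST} found bounded data on the circle with no solution. Kline \cite{K} showed that the class of solvable data is neither linear nor stable under cutoffs, and, extending a result of G\'orny \cite{G1} to metric spaces, that it contains all integrable functions which are continuous almost everywhere. Meyer \cite{Me} recently proved that on $C^2$ domains of positive mean curvature it contains $BV(\bd)$, and $W^{s,p}(\bd)$ for $sp\ge2$. These results produce a solution in $BV(\Omega)$. They do not say whether it is unique, or whether it inherits any differentiability from $f$.

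In the plane, the second question was studied by Dweik and Santambrogio \cite{DS}. On uniformly convex domains they proved that $W^{1,p}$ data have $W^{1,p}$ solutions when $p\le2$, that this is false for $p>2$, and that $C^{1,\alpha}$ data have solutions in $W^{1,2/(1-\alpha)}$. Dweik and G\'orny \cite{DG} extended the estimates to planar weighted problems. Both papers rotate $Du$ by a right angle to obtain an optimal transport problem, a device which is confined to two dimensions. For $n\ge3$ we know of no Sobolev estimate up to the boundary, apart from the classical Lipschitz bounds for smooth data in the unweighted problem.

The goal of this paper is to find the optimal Sobolev estimates for all exponents and in all dimensions. Some smoothness of the ambient space is needed, since for rough weights solutions with continuous data can jump and can fail to be unique \cite{JMN,LMSS}. We work under the following standing assumptions:
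\begin{itemize}
\item $X$ is a smooth oriented Riemannian manifold of dimension $n\ge2$, and $\Omega\Subset X$ is a domain with smooth, non-empty boundary.
\item $\bd$ has positive mean curvature at every point.
\item $H_{n-1}(\Omega;\R)=0$.
\end{itemize}
For $\Omega\subset\R^n$, the last condition says that $\bd$ is connected, and for the Euclidean metric it follows from the second. The weighted energy $\int a|Du|$, with $a$ smooth and positive, is the total variation for the metric $a^{2/(n-1)}dx^2$. We do not assume that $\Omega$ is convex, or that the curvature of $X$ has a sign. For $1\le p\le\infty$ we set
\[
s(p):=\max\{1,\,2-2/p\}.
\]
The following is our main result.

\begin{thm}\label{thm:main}
Let $1\le p\le\infty$ and $f\in W^{s(p),p}(\bd)$. Then the Dirichlet problem with boundary data $f$ has exactly one solution $u$. It is continuous in $\Omega$, it belongs to $W^{1,p}(\Omega)$, and
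\[
\|u\|_{W^{1,p}(\Omega)}\le C\|f\|_{W^{s(p),p}(\bd)}.
\]
For $2<p<\infty$, the same holds with $C^{1,1-2/p}(\bd)$ in place of $W^{s(p),p}(\bd)$.
\end{thm}

For no $p$ and $n$ can $s(p)$ be lowered, even on the Euclidean ball (Example~\ref{ex:sharp}). The case $p=1$ says that $\int_\Omega|\nabla u|$ attains its minimum in $W^{1,1}(\Omega)$, with no relaxation, whenever $f\in W^{1,1}(\bd)$. For $2<p<\infty$, the estimate in terms of $W^{2-2/p,p}$ is new in the plane as well.

We obtain Theorem~\ref{thm:main} from estimates for minimal graphs which are linear in the data. These also give the following result.

\begin{thm}\label{thm:area}
Let $1\le p\le\infty$ and $f\in W^{s(p),p}(\bd)$. Then $\int_\Omega\sqrt{1+|\nabla v|^2}\,d\mu$ has a unique minimizer among the functions $v\in W^{1,1}(\Omega)$ with trace $f$, and this minimizer satisfies
\[
\|v\|_{W^{1,p}(\Omega)}\le C\bigl(1+\|f\|_{W^{s(p),p}(\bd)}\bigr).
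\]
\end{thm}

Uniqueness of least gradient solutions can fail for data with jumps, see \cite[Example~2.7]{MRL} and \cite{G2}. Our last theorem shows that within $BV(\bd)$ jumps are the only obstruction. For $n\ge3$ it applies to data which are nowhere continuous.

\begin{thm}\label{thm:unique}
Let $f\in BV(\bd)$ have no jump part. Then the Dirichlet problem with boundary data $f$ has at most one solution, and any solution is continuous in $\Omega$.
\end{thm}

Section~2 contains background material, and Section~3 gives examples showing the role of the hypotheses. In Section~4 we bound the $L^p$-norm of the slope of a minimal graph by a boundary integral, by pairing a subharmonic modification of the slope with the torsion function of the graph. This settles $p\le2$ and $p=\infty$. For the remaining exponents we must control the normal derivative on $\bd$. Pointwise barriers do not suffice for this, since the data may be unbounded. In Section~5 we replace them by a one-sided inequality of Rellich type, Proposition~\ref{prop:rellich}. The three theorems are proved in Section~6.

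Several of our tools are classical. The differential inequality for the logarithm of the slope underlies the gradient estimate of \cite{BDM}, Jacobi fields were applied to least gradient functions in \cite{PZ}, and approximation by stretched graphs is familiar from \cite{ES}. The use of Simon's maximum principle \cite{Si} to separate level sets goes back to \cite{SWZ}.

\section{Preliminaries}

\subsection{Notation and geometry of the boundary}

We write $\mu$ for the Riemannian volume and $\Ha$ for the $(n-1)$-dimensional Hausdorff measure. For a function on $\bd$, the symbol $\nabla$ denotes the tangential gradient. For non-integer $s$, $W^{s,p}=B^s_{p,p}$ is the Sobolev--Slobodeckij space. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$, the metric, and $p$.

Let $\rho$ be the distance to $\bd$. For small $\rho_0>0$, normal geodesics identify the \emph{collar} $\{x\in\overline\Omega:\rho(x)\le\rho_0\}$ with $\bd\times[0,\rho_0]$. We extend functions on $\bd$ to the collar so that they do not depend on $\rho$. Positive mean curvature means that $\Delta\rho<0$ on $\bd$. Since $\nabla^2\rho(\nabla\rho,\cdot)=0$, we can fix $c_0,A,\rho_0>0$ with $A\rho_0\le1$ such that in the collar
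\begin{equation}\label{eq:collar}
\Delta\rho-\nabla^2\rho(\xi,\xi)\le-c_0+A\bigl(1-\langle\xi,\nabla\rho\rangle^2\bigr)\qquad\text{whenever }|\xi|\le1.
\end{equation}
Taking $\xi=\nabla\rho$ gives $\Delta\rho\le-c_0$ there.

We use the topological assumption in two ways. First, every smooth closed $(n-1)$-form $\alpha$ on $\overline\Omega$ is exact. By the $L^q$ Hodge decomposition \cite{Sch}, it has a primitive $\omega$ with
\begin{equation}\label{eq:primitive}
d\omega=\alpha,\qquad \|\omega\|_{L^\infty}\le C\|\omega\|_{W^{1,2n}}\le C\|\alpha\|_{L^\infty}.
\end{equation}
Second, $H^1_c(\Omega;\R)=0$ by Poincar\'e duality. Thus a closed distributional $1$-form with compact support in $\Omega$ is the differential of a distribution with compact support in $\Omega$.

\subsection{Dirichlet problem for least gradient functions}

We denote total variation by $\|Du\|$, perimeter by $P(E,\cdot)$, and the trace by $Tu$; see \cite{AFP}.

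\begin{defn}
A function $u\in BV(\Omega)$ is a \emph{solution to the Dirichlet problem with boundary data} $f\in L^1(\bd)$ if $Tu=f$ and $\|Du\|(\Omega)\le\|Du'\|(\Omega)$ for all $u'\in BV(\Omega)$ with $Tu'=f$. If $\chi_E$ is a solution with data $\chi_F$, we call $E$ a \emph{solution set for} $F$.
\end{defn}

We choose representatives of solution sets so that $\partial E\cap\Omega$ is the support of $P(E,\cdot)$ in $\Omega$. This support is a smooth minimal hypersurface outside a relatively closed $\Ha$-null set. We need the following known facts.
\begin{itemize}
\item[(F1)] A solution $u$ with data $f$ is locally bounded in $\Omega$, and $\{u>t\}$ is a solution set for $\{f>t\}$ for a.e.\ $t$.
\item[(F2)] If $u,u'$ are solutions with data $f\le f'$, then $\min\{u,u'\}$ and $\max\{u,u'\}$ are solutions with data $f$ and $f'$ respectively.
\item[(F3)] If $E'\subset E$ are solution sets and $x\in\partial E\cap\partial E'\cap\Omega$, then $\partial E$ and $\partial E'$ coincide near $x$.
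\end{itemize}
For (F1) and (F2) see \cite{GM} and \cite[Section~4]{K}. Fact (F3) is the strict maximum principle of \cite{Si}; see also \cite[Theorem~3.1]{Z}.

\subsection{Minimal graphs}

In this subsection and in Sections~4 and~5, $f\in C^\infty(\bd)$, and $v\in C^\infty(\overline\Omega)$ is a solution of
\begin{equation}\label{eq:mse}
\dv z=0\ \text{ in }\Omega,\quad v=f\ \text{ on }\bd,\qquad\text{where } z:=\frac{\nabla v}{W},\quad W:=\sqrt{1+|\nabla v|^2}.
\end{equation}
Constants never depend on $v$ or $f$. On $\bd$ we put $W_f:=\sqrt{1+|\nabla f|^2}$, so that $W^2=W_f^2+(\partial_\rho v)^2$ there.

Let $\Sigma\subset\overline\Omega\times\R$ be the graph of $v$. We identify functions on $\Sigma$ with functions on $\overline\Omega$. The area elements of $\Sigma$ and $\partial\Sigma$ are $W\,d\mu$ and $W_f\,d\Ha$. Since $\Sigma$ is minimal,
\[
|\nabla_\Sigma\psi|^2=|\nabla\psi|^2-\langle z,\nabla\psi\rangle^2,\qquad \Delta_\Sigma\psi=\Delta\psi-\nabla^2\psi(z,z).
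\]
In particular $|\nabla_\Sigma v|\le1$ and $\Delta_\Sigma v=0$. Using \eqref{eq:collar}, we also have
\begin{equation}\label{eq:rho}
\Delta_\Sigma\rho\le-c_0+A|\nabla_\Sigma\rho|^2\ \text{ in the collar},\qquad |\nabla_\Sigma\rho|=W_f/W\ \text{ on }\partial\Sigma.
\end{equation}
The function $1/W$ is the vertical component of the unit normal. It therefore solves the Jacobi equation $\Delta_\Sigma W^{-1}+(|\mathrm{II}|^2+\Ric(z,z))W^{-1}=0$, where $\mathrm{II}$ is the second fundamental form of $\Sigma$. Fixing $K\ge1$ with $\Ric\ge-K$ on $\overline\Omega$, we obtain
\begin{equation}\label{eq:jacobi}
\Delta_\Sigma\log W\ge|\nabla_\Sigma\log W|^2-K.
\end{equation}
We will use the standard barriers in the following form.

\begin{lem}\label{lem:barrier}
There is $L_0\ge1$ with the following property. If $h\in W^{2,\infty}(\bd)$ and $\Lambda\ge L_0(1+\|h\|_{W^{2,\infty}})$, then $\psi=h+\Lambda\rho$ satisfies $\dv\bigl(\nabla\psi/\sqrt{1+|\nabla\psi|^2}\bigr)\le0$ a.e.\ in the collar. If also $\Lambda\rho_0\ge2\|f\|_\infty$, then
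\[
|v-f|\le2\|f-h\|_\infty+\Lambda\rho\qquad\text{in the collar.}
\]
\end{lem}

\begin{proof}
Since $\psi/\Lambda=\rho+h/\Lambda$, the divergence differs from $\Delta\rho\le-c_0$ by at most $C/L_0$. This gives the first claim. By the maximum principle $|v|\le\|f\|_\infty$, so $v\le\psi+\|f-h\|_\infty$ on the boundary of the collar, and hence inside it. The lower bound is symmetric.
\end{proof}

\section{Motivating examples}

On a Euclidean domain, any function $u=G(x_n)\in BV(\Omega)$ with $G$ non-decreasing solves the Dirichlet problem for its own trace. Indeed, $\|Du\|(\Omega)=\int_\Omega D_nu$, and the last integral depends only on the trace.

\begin{example}\label{ex:sharp}
Let $\Omega$ be the unit ball in $\R^n$. We show that for each $s<s(p)$ there is $f\in W^{s,p}(\bd)$ whose unique solution is not in $W^{1,p}(\Omega)$.

If $s<1$, let $G$ be a Cantor staircase which is H\"older continuous with an exponent larger than $s$. Then $f=Tu$ is continuous and lies in $W^{s,p}(\bd)$ for every $p$, but $u\notin W^{1,1}(\Omega)$.

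For $2<p<\infty$, let $G'(t)=(1-t)^{\gamma-1}$ with $\gamma=1-\frac{n+1}{2p}$. Near $t=1$, the slice $\Omega\cap\{x_n=t\}$ has area comparable to $(1-t)^{(n-1)/2}$. Thus $u\in W^{1,q}(\Omega)$ exactly when $q<p$. On the sphere $1-x_n=|x-e_n|^2/2$, so up to constants $f=|x-e_n|^{2\gamma}$, or $f=\log|x-e_n|$ if $\gamma=0$. This function belongs to $W^{s,p}(\bd)$ for all
\[
s<2\gamma+\frac{n-1}{p}=2-\frac2p.
\]
The solution is unique by Theorem~\ref{thm:unique}. For $p=\infty$, take $\gamma<1$ close to $1$ instead.
\end{example}

\begin{example}
Positive mean curvature cannot be replaced by strict convexity. Let $\Omega\subset\R^n$ be a smooth strictly convex domain which equals $\{x_n>|x'|^{2k}\}$ near the origin. Take $1<p\le2$ and $G'(t)=t^{-(2k+n-1)/(2kp)}$. Then $u\in W^{1,1}(\Omega)\setminus W^{1,p}(\Omega)$, while $Tu\in W^{1,p}(\bd)$ as soon as $p>2k/(2k-1)$.
\end{example}

\begin{example}
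The topological assumption cannot be dropped. Give $\Omega=(-1,1)\times S^{n-1}$ the metric $dt^2+\cosh^2t\,g_{S^{n-1}}$. Its boundary has positive mean curvature. Let $f=0$ at $t=-1$ and $f=1$ at $t=1$. The field $(\cosh t)^{1-n}\partial_t$ is divergence free, has length $1$ at $t=0$, and is shorter elsewhere. Hence the only solution is $\chi_{\{t>0\}}$, although $f$ is smooth.
\end{example}

\section{From the boundary to the interior}

The area of $\Sigma$ is unbounded as $v$ varies. We first show that $\Sigma$ nevertheless satisfies a uniform Poincar\'e inequality.

\begin{lem}\label{lem:sobolev}
If $\varphi\ge0$ is Lipschitz on $\Sigma$ and vanishes on $\partial\Sigma$, then
\[
\|\varphi\|_{L^1(\Sigma)}+\|\varphi\|_{L^{n/(n-1)}(\Sigma)}\le C\int_\Sigma|\nabla_\Sigma\varphi|.
\]
\end{lem}

\begin{proof}
The contraction of the volume form with $z$ is a closed $(n-1)$-form of norm at most $1$. Let $\omega$ be its primitive from \eqref{eq:primitive}. By Stokes' theorem,
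\[
\int_\Omega\varphi\langle z,\nabla v\rangle\,d\mu=\int_\Omega\varphi\,dv\wedge d\omega=\int_\Omega d\varphi\wedge dv\wedge\omega\le C\int_\Omega|d\varphi\wedge dv|\,d\mu.
\]
Also $\int_\Omega\varphi\,d\mu\le C\int_\Omega|\nabla\varphi|\,d\mu$. Since
\[
W\le\langle z,\nabla v\rangle+1\qquad\text{and}\qquad W^2|\nabla_\Sigma\varphi|^2=|\nabla\varphi|^2+|d\varphi\wedge dv|^2,
\]
adding the two inequalities gives the $L^1$ bound.

Now embed a neighborhood of $\overline\Omega$ isometrically in some $\R^N$. The mean curvature of $\Sigma$ in $\R^{N+1}$ is then bounded by $C$. The Michael--Simon inequality \cite{MS} gives $\|\varphi\|_{L^{n/(n-1)}(\Sigma)}\le C\int_\Sigma(|\nabla_\Sigma\varphi|+\varphi)$, and the lemma follows.
\end{proof}

Let $\tau\ge0$ be the \emph{torsion function} of $\Sigma$, that is, the solution of $\Delta_\Sigma\tau=-1$ with $\tau=0$ on $\partial\Sigma$.

\begin{lem}\label{lem:torsion}
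We have $\tau\le C\rho$.
\end{lem}

\begin{proof}
Let $M=\max\tau=\tau(x_0)$. We bound $M$ by applying Stampacchia's truncation method to $\theta:=\tau-|v-v(x_0)|$, whose maximum is also $M$. For $0\le k<M$, put
\[
\varphi_k=(\theta-k)_+,\qquad a(k)=\int_{\Sigma\cap\{\theta>k\}}1,\qquad m(k)=\int_\Sigma\varphi_k>0,
\]
so that $m'=-a$ a.e. The function $\varphi_k$ vanishes on $\partial\Sigma$. Testing the equation for $\tau$ with it, and using $|\nabla_\Sigma v|\le1$ and Lemma~\ref{lem:sobolev}, we get
\[
\int_\Sigma|\nabla_\Sigma\varphi_k|^2\le\int_\Sigma\varphi_k+\int_\Sigma|\nabla_\Sigma\varphi_k|\le C\int_\Sigma|\nabla_\Sigma\varphi_k|.
\]
By the Cauchy--Schwarz inequality, $\int_\Sigma|\nabla_\Sigma\varphi_k|\le Ca(k)$. Lemma~\ref{lem:sobolev} and H\"older's inequality now give $m\le C\min\{a,a^{1+1/n}\}$, that is,
\[
-m'\ge c\max\{m,\,m^{n/(n+1)}\}\qquad\text{a.e.\ on }(0,M).
\]
Integrating, we find $M\le C\log(2+m(0))$.

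Next, test \eqref{eq:mse} with the truncation of $v-v(x_0)$ at heights $\pm M$. This gives
\[
a(0)\le\int_{\{|v-v(x_0)|<M\}}\bigl(\langle z,\nabla v\rangle+1\bigr)\,d\mu\le M\Ha(\bd)+\mu(\Omega).
\]
Hence $m(0)\le C(1+M)$ and $M\le C\log(C+CM)$, so that $M\le C$.

Finally, \eqref{eq:rho} shows that $\Delta_\Sigma(1-e^{-A\rho})\le-c$ in the collar. By the maximum principle, $\tau\le C(1-e^{-A\rho})$ there. Outside the collar, $\tau\le M\le C\rho$.
\end{proof}

\begin{prop}\label{prop:green}
For $1\le p<\infty$ and $\lambda>0$, we have
\begin{align}
\max_{\overline\Omega}W&\le C\max_{\bd}W,\label{eq:sup}\\
\int_\Omega W^p\,d\mu&\le C\int_{\bd}W^{p-2}W_f^2\,d\Ha,\label{eq:Lp}\\
\int_{\Omega\cap\{W>C\lambda\}}W\,d\mu&\le C\int_{\bd}\min\{W_f,\,W_f^2/\lambda\}\,d\Ha.\label{eq:tail}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:torsion}, there is a constant $M\ge1$, independent of $v$, with $\tau\le M$. Put $\kappa=2K\tau-K\tau^2/(2M)$ and $\gamma=1/(8KM)$. Then $0\le\kappa\le2KM$, $|\nabla_\Sigma\kappa|\le2K|\nabla_\Sigma\tau|$, and
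\[
-\Delta_\Sigma\kappa\ge K+\frac KM|\nabla_\Sigma\tau|^2\ge K+2\gamma|\nabla_\Sigma\kappa|^2.
\]
The function $U:=We^{-\kappa}$ equals $W$ on $\partial\Sigma$ and satisfies $cW\le U\le W$. By \eqref{eq:jacobi},
\[
\Delta_\Sigma\log U\ge2\gamma\bigl(|\nabla_\Sigma\log W|^2+|\nabla_\Sigma\kappa|^2\bigr)\ge\gamma|\nabla_\Sigma\log U|^2.
\]
Thus $\log U$ is subharmonic on $\Sigma$, which gives \eqref{eq:sup}, and $U^{-\gamma}$ is superharmonic.

Let $\Theta\ge0$ be continuous and subharmonic on $\Sigma$. Applying Green's formula to $\tau$ and the harmonic function with the same boundary values as $\Theta$, we get $\int_\Sigma\Theta\le\int_{\partial\Sigma}\Theta|\nabla_\Sigma\tau|$. Both $\tau$ and $\rho$ vanish on $\partial\Sigma$, so Lemma~\ref{lem:torsion} and \eqref{eq:rho} give $|\nabla_\Sigma\tau|\le CW_f/W$ there. Therefore
\[
\int_\Omega\Theta W\,d\mu\le C\int_{\bd}\Theta\,\frac{W_f^2}{W}\,d\Ha.
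\]
The choice $\Theta=U^{p-1}$ proves \eqref{eq:Lp}. For \eqref{eq:tail}, take $\Theta=(1-\lambda^\gamma U^{-\gamma})_+$. Then $\frac12\chi_{\{W>C\lambda\}}\le\Theta\le\chi_{\{W>\lambda\}}$, and we conclude using $W\ge W_f$.
\end{proof}

\begin{cor}\label{cor:small}
If $1\le p\le2$ or $p=\infty$, then $\|W\|_{L^p(\Omega)}\le C(1+\|f\|_{W^{s(p),p}(\bd)})$.
\end{cor}

\begin{proof}
For $p\le2$ we have $W^{p-2}W_f^2\le W_f^p$, and we apply \eqref{eq:Lp}. For $p=\infty$, Lemma~\ref{lem:barrier} with $h=f$ bounds $\partial_\rho v$ on $\bd$, and we apply \eqref{eq:sup}.
\end{proof}

\begin{remark}\label{rem:exist}
The case $p=\infty$ also gives the known fact that \eqref{eq:mse} has a solution in $C^\infty(\overline\Omega)$ for every smooth $f$. Indeed, the set of $t\in[0,1]$ for which the data $tf$ have a smooth solution contains $0$. It is open because the linearized operator has no term of order zero. It is closed by the gradient bound, the global $C^{1,\alpha}$ estimate \cite[Chapter~13]{GT}, and Schauder theory.
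\end{remark}

\section{The normal derivative at the boundary}

For $2<p<\infty$, the right side of \eqref{eq:Lp} involves $\partial_\rho v$. The next proposition shows that if $f$ is close in $W^{1,2}$ to a function with bounded second derivatives, then the barrier bound for $\partial_\rho v$ holds outside a small set. In the proof we test the equation with the normal derivative of a regularized running maximum of $v-\Lambda\rho$ along the normal geodesics. This test function is non-negative, so it can also be paired with a barrier.

\begin{prop}\label{prop:rellich}
Let $h\in W^{2,\infty}(\bd)$, $L\ge L_0$, and $\Lambda\ge L(1+\|h\|_{W^{2,\infty}})$. Then
\[
\int_{\bd\cap\{W>4\Lambda\}}W_f^2\,d\Ha\le C\int_{\bd}|\nabla(f-h)|^2\,d\Ha+\frac{C\Lambda}{L^2}\int_\Omega(W-\Lambda)_+\,d\mu,
\]
where $C$ does not depend on $h$, $L$, or $\Lambda$.
\end{prop}

\begin{proof}
We use coordinates $(y,\rho)\in\bd\times[0,\rho_0]$ and write $d\mu=J\,d\Ha\,d\rho$, so that $J=1$ at $\rho=0$. In this proof, double integrals and divergences refer to the product measure $d\Ha\,d\rho$. We write covectors as $\xi=(\xi',\xi_\rho)$.

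\emph{Step 1: the relative energy.} Let $F(y,\rho,\xi)=J\sqrt{1+|\xi|^2}$, with the norm taken at $(y,\rho)$. Let $q=(dh,\Lambda)$ be the differential of $h+\Lambda\rho$, and note that it does not depend on $\rho$. Suppressing the base point, define
\[
R(\xi)=F(\xi)-F(q)-F_\xi(q)\cdot(\xi-q),\qquad Z(\xi)=R_\xi(\xi)=F_\xi(\xi)-F_\xi(q).
\]
Then $R$ is non-negative and convex in $\xi$. By \eqref{eq:mse} and Lemma~\ref{lem:barrier}, the Lipschitz vector field $Z(dv)$ satisfies
\begin{equation}\label{eq:sub}
\dv Z(dv)\ge0.
\end{equation}
For every $\xi$, the normal component of $Z$ satisfies
\begin{equation}\label{eq:Zrho}
Z^\rho(\xi)\le J\Bigl(1-\frac{\Lambda}{\sqrt{1+|dh|^2+\Lambda^2}}\Bigr)\le\frac{C}{L^2}.
\end{equation}
We also claim that, for fixed $\xi$,
\begin{equation}\label{eq:Rrho}
|(\partial_\rho R)(\xi)|\le A_1R(\xi),
\end{equation}
where $A_1>0$ depends only on the geometry. Let $e$ and $e'$ be the unit covectors on $X\times\R$ in the directions of $(\xi,1)$ and $(q,1)$. Then $R(\xi)=F(\xi)(1-\langle e,e'\rangle)$. Clearly $|\partial_\rho F|\le CF$. If $B$ is the $\rho$-derivative of the inner product on covectors, then
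\[
\partial_\rho\langle e,e'\rangle=-\tfrac12B(e-e',e-e')+\tfrac12\bigl(1-\langle e,e'\rangle\bigr)\bigl(B(e,e)+B(e',e')\bigr).
\]
Since $|e-e'|^2=2(1-\langle e,e'\rangle)$, the claim follows.

\emph{Step 2: the test function.} Let $\rho_1=\min\{\rho_0,1/A_1\}$ and $\eta=1-\rho/\rho_1$, so that $\eta'+A_1\eta\le0$. From now on, double integrals are over $\bd\times[0,\rho_1]$. Fix $\eps>0$ and a smooth function $b\ge0$ on $\bd$. For each $y$, solve the ordinary differential equation
\[
\partial_\rho V=\Lambda+\beta,\qquad \beta:=\eps^{-1}(v-V)_+,\qquad V(y,0)=f(y)-\eps b(y).
\]
The functions $V$ and $\beta$ are Lipschitz in $(y,\rho)$, and $V=f-\eps b+\Lambda\rho+\int_0^\rho\beta$. Hence for a.e.\ $y$ the covector $dV$ is Lipschitz in $\rho$, with $\partial_\rho dV=d\beta$. At $\rho=0$ we have $\beta=b$ and $dV=(df-\eps\,db,\Lambda+b)$.

Multiplying \eqref{eq:sub} by $\eta\beta\ge0$, integrating by parts, and using \eqref{eq:Zrho}, we obtain
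\begin{equation}\label{eq:test}
\int_{\bd}bZ^\rho(dv)\,d\Ha\le-\iint\eta\,Z(dv)\cdot d\beta+\frac{C}{L^2}\iint\beta.
\end{equation}
Now $d\beta=\eps^{-1}\chi_{\{v>V\}}(dv-dV)$ a.e. The convexity of $R$, followed by \eqref{eq:Rrho}, gives
\[
Z(dv)\cdot d\beta\ge Z(dV)\cdot d\beta=Z(dV)\cdot\partial_\rho dV\ge\frac{d}{d\rho}\bigl[R(dV)\bigr]-A_1R(dV).
\]
Therefore
\[
-\iint\eta\,Z(dv)\cdot d\beta\le\int_{\bd}R(dV)\,d\Ha+\iint(\eta'+A_1\eta)R(dV)\le\int_{\bd}R(dV)\,d\Ha.
\]
For the last term in \eqref{eq:test}, note that $\partial_\rho(v-V)_+\le(\partial_\rho v-\Lambda)_+-\beta$. Thus
\[
\int_0^{\rho_1}\beta\,d\rho\le\eps b+\int_0^{\rho_1}(W-\Lambda)_+\,d\rho.
\]
Inserting these bounds in \eqref{eq:test} and letting $\eps\to0$, we arrive at
\begin{equation}\label{eq:dual}
\int_{\bd}\bigl[bZ^\rho(dv)-R(df,\Lambda+b)\bigr]\,d\Ha\le\frac{C}{L^2}\int_\Omega(W-\Lambda)_+\,d\mu.
\end{equation}
By approximation, this holds for every bounded measurable $b\ge0$.

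\emph{Step 3: the choice of $b$.} Let $G=\{y\in\bd:\partial_\rho v>3\Lambda,\ W_f\le2\Lambda\}$ and $b=\Lambda\chi_G$. At $\rho=0$, the Hessian of $F$ is at most $1/\Lambda$ on the segment from $q$ to $(df,\Lambda)$. Together with convexity, this gives
\[
R(df,\Lambda+b)\le R(df,\Lambda)+bZ^\rho(df,\Lambda+b)\le\frac{|\nabla(f-h)|^2}{2\Lambda}+bZ^\rho(df,2\Lambda).
\]
On $G$ we have
\[
Z^\rho(dv)-Z^\rho(df,2\Lambda)\ge\int_{2\Lambda}^{3\Lambda}\frac{W_f^2}{(W_f^2+t^2)^{3/2}}\,dt\ge c\,\frac{W_f^2}{\Lambda^2}.
\]
Hence \eqref{eq:dual} bounds $\int_GW_f^2\,d\Ha$ by the right side of the asserted inequality. The same argument for $-v$ and $-h$ handles the set where $\partial_\rho v<-3\Lambda$ and $W_f\le2\Lambda$.

At all other boundary points with $W>4\Lambda$, we have $W_f>2\Lambda$. Since $W_f\le\Lambda+|\nabla(f-h)|$, it follows that $W_f\le2|\nabla(f-h)|$ at these points. This completes the proof.
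\end{proof}

We choose $h$ by a variant of wavelet thresholding, a standard device in nonlinear approximation \cite{DeV}.

\begin{lem}\label{lem:split}
Let $2<p<\infty$ and $N\ge\|f\|_{W^{2-2/p,p}(\bd)}$. For each $\lambda\ge N$ there is $h_\lambda\in W^{2,\infty}(\bd)$ such that $\|h_\lambda\|_{W^{2,\infty}}\le C\lambda$ and
\[
\int_N^\infty\lambda^{p-3}\|\nabla(f-h_\lambda)\|_{L^2(\bd)}^2\,d\lambda\le CN^p.
\]
\end{lem}

\begin{proof}
By a partition of unity we may work on $\R^m$, $m=n-1$, multiplying the resulting $h_\lambda$ by a fixed cutoff at the end. Expand $f$ in a basis of compactly supported, sufficiently smooth wavelets:
\[
f=f_0+\sum_Qa_Q\ell_Q^2\psi_Q.
\]
Here $Q$ runs over the dyadic cubes of side $\ell_Q\le1$, each listed $2^m-1$ times. The wavelet $\psi_Q$ is normalized in $L^\infty$ and supported in a fixed dilate $Q^*$ of $Q$. The wavelet characterization of Besov spaces \cite{YM} gives
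\[
\|f_0\|_{W^{2,\infty}}^p+\sum_Q|a_Q|^p\ell_Q^{m+2}\le CN^p,\qquad
\Bigl\|\sum_{Q\in\mathcal Q}a_Q\ell_Q^2\psi_Q\Bigr\|_{W^{1,2}}^2\le C\sum_{Q\in\mathcal Q}a_Q^2\ell_Q^{m+2}
\]
for any family $\mathcal Q$. Define
\[
a_Q^*=\max\bigl\{(\ell_{Q'}/\ell_Q)^{1/p}|a_{Q'}|:\ \ell_{Q'}\ge\ell_Q,\ (Q')^*\cap Q^*\ne\varnothing\bigr\}\ge|a_Q|.
\]
A given $Q'$ competes for at most $C2^{km}$ cubes $Q$ of side $2^{-k}\ell_{Q'}$. Hence
\[
\sum_Q(a_Q^*)^p\ell_Q^{m+2}\le C\sum_{Q'}|a_{Q'}|^p\ell_{Q'}^{m+2}\sum_{k\ge0}2^{km}\,2^k\,2^{-k(m+2)}\le CN^p.
\]

Let $h_\lambda=f_0+\sum_{a_Q^*\le\lambda}a_Q\ell_Q^2\psi_Q$. Consider finitely many cubes of this sum whose dilates contain a given point, and let $Q_0$ be a smallest one. Each of them satisfies $|a_Q|\le\lambda(\ell_{Q_0}/\ell_Q)^{1/p}$, and boundedly many have any given size. Thus $\sum_{a_Q^*\le\lambda}|a_Q|\chi_{Q^*}\le C\lambda$, which gives $\|h_\lambda\|_{W^{2,\infty}}\le C\lambda$. Finally,
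\[
\int_0^\infty\lambda^{p-3}\sum_{a_Q^*>\lambda}a_Q^2\ell_Q^{m+2}\,d\lambda\le\frac1{p-2}\sum_Q(a_Q^*)^p\ell_Q^{m+2}\le CN^p.\qedhere
\]
\end{proof}

For H\"older data there is a pointwise bound, which improves as $|\nabla f|$ grows.

\begin{lem}\label{lem:holder}
Let $2<p<\infty$, $\alpha=1-2/p$, and $N=1+\|f\|_{C^{1,\alpha}(\bd)}$. Then $W^{p-2}W_f^2\le CN^p$ on $\bd$.
\end{lem}

\begin{proof}
Fix $x\in\bd$. Let $w=W_f(x)\le N$ and $r=\delta(w/N)^{1/\alpha}$, where $\delta>0$ is small and will be chosen last. Mollifying $f$ at scale $r$ gives $h$ with $\|f-h\|_\infty\le CNr^{1+\alpha}$ and $\|h\|_{W^{2,\infty}}\le CNr^{\alpha-1}$. By Lemma~\ref{lem:barrier},
\[
v\le f+CNr^{1+\alpha}+\Lambda\rho\quad\text{in the collar},\qquad\Lambda:=C_1Nr^{\alpha-1},
\]
for a constant $C_1\ge1$. Note that $Nr^\alpha=\delta^\alpha w$ and $w/\Lambda\le\delta^{1-\alpha}$.

Take normal coordinates $y$ on $\bd$ centered at $x$, and let $\ell(y)$ be the first order Taylor polynomial of $f$. Put $t=\Lambda\rho/w$. On the box $D=\{|y|<r,\ 0<t<r\}$, consider
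\[
\psi=\ell+\Lambda\rho+C_2N(|y|^2+t^2)^{(1+\alpha)/2}+MN(r^\alpha t-t^{1+\alpha}).
\]
We fix $C_2$, independent of $\delta$ and of $M\ge1$, so that $v\le\psi$ on $\partial D$.

Suppose that $v-\psi$ has a maximum at an interior point of $D$. At that point $\nabla v=\nabla\psi$ and $\Delta_\Sigma\psi\ge\Delta_\Sigma v=0$. Let $\nabla'$ denote the part of the gradient orthogonal to $\nabla\rho$. If $\delta$ is small in terms of $M$, then
\[
\Lambda/2\le\partial_\rho\psi\le2\Lambda,\qquad w/2\le\sqrt{1+|\nabla'\psi|^2}\le2w\qquad\text{in }\overline D.
\]
Since $|\nabla_\Sigma\rho|=\sqrt{1+|\nabla'v|^2}/W$, it follows that $1/8\le|\nabla_\Sigma t|\le4$ at the maximum point. In particular $|\nabla_\Sigma\rho|\le4\delta^{1-\alpha}$, so $\Delta_\Sigma\rho<0$ there by \eqref{eq:rho}. The chain rule in the variables $(y,t)$ now gives
\[
\Delta_\Sigma\psi\le\partial_\rho\psi\,\Delta_\Sigma\rho+CN+CN(|y|^2+t^2)^{(\alpha-1)/2}-cMNt^{\alpha-1}\le(C-cM)Nt^{\alpha-1},
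\]
with $c$ and $C$ independent of $M$ and $\delta$. Choosing $M$ large, and then $\delta$ small, we reach a contradiction.

Thus $v\le\psi$ in $\overline D$, with equality at $x$, and so $\partial_\rho v(x)\le2\Lambda$. The same holds for $-v$. Hence $W(x)\le CN(w/N)^{1-1/\alpha}$. Since $(p-2)(1-1/\alpha)=-2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:apriori}
For $1\le p\le\infty$, we have $\|W\|_{L^p(\Omega)}\le C(1+\|f\|_{W^{s(p),p}(\bd)})$. For $2<p<\infty$, we also have $\|W\|_{L^p(\Omega)}\le C(1+\|f\|_{C^{1,1-2/p}(\bd)})$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{eq:Lp} and Lemma~\ref{lem:holder}. For the first, by Corollary~\ref{cor:small} we may assume $2<p<\infty$. Let $N=1+\|f\|_{W^{s(p),p}}$, and take $h_\lambda$ from Lemma~\ref{lem:split}, so that $1+\|h_\lambda\|_{W^{2,\infty}}\le C_3\lambda$. Let $L\ge L_0$ and $\Lambda_0=C_3LN$. By \eqref{eq:Lp} and Fubini's theorem,
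\[
\int_\Omega W^p\,d\mu\le C\Lambda_0^{p-2}\int_{\bd}W_f^2\,d\Ha+C\int_{\Lambda_0}^\infty\Lambda^{p-3}\int_{\bd\cap\{W>4\Lambda\}}W_f^2\,d\Ha\,d\Lambda.
\]
For each $\Lambda\ge\Lambda_0$, apply Proposition~\ref{prop:rellich} with $h=h_\lambda$ and $\lambda=\Lambda/(C_3L)$. Since $\int_{\bd}W_f^2\,d\Ha\le CN^2$ and $\int_0^\infty\Lambda^{p-2}(W-\Lambda)_+\,d\Lambda\le W^p$, we obtain
\[
\int_\Omega W^p\,d\mu\le CL^{p-2}N^p+\frac{C}{L^2}\int_\Omega W^p\,d\mu,
\]
with $C$ independent of $L$. The integral is finite because $v$ is smooth, so for large $L$ we can absorb the last term.
\end{proof}

\section{Uniqueness and regularity of solutions}

To prove Theorem~\ref{thm:unique}, we show that a piece shared by two level surfaces of a solution forces the data to jump. The tool is the boundary measure of a stationary hypersurface, in the spirit of \cite{Al}.

Let $E$ be a solution set, and let $S$ be relatively open and closed in $\partial E\cap\Omega$. Then $S$ has finite area and is stationary in $\Omega$. For $\zeta\in C^1(\overline\Omega)$ vanishing outside the collar, define
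\[
\sigma_S(\zeta):=-\int_S\dv_S(\zeta\nabla\rho)\,d\Ha.
\]
Let $\theta_\delta$ be smooth and non-decreasing, with $\theta_\delta=0$ near $0$ and $\theta_\delta=1$ on $[\delta,\infty)$. Applying stationarity to the field $\theta_\delta(\rho)\zeta\nabla\rho$ gives
\[
\sigma_S(\zeta)=\lim_{\delta\to0}\int_S\theta_\delta'(\rho)\,\zeta\,|\nabla_S\rho|^2\,d\Ha.
\]
Hence $\sigma_S$ is a finite non-negative measure on $\bd$, and $\sigma_S\le\sigma_{\partial E\cap\Omega}$.

\begin{lem}\label{lem:sigma}
Let $E$ be a solution set for $F$, and let $S$ be as above. If $S\ne\varnothing$, then $\sigma_S\ne0$. If $F$ has finite perimeter in $\bd$, then $\sigma_S\le P_{\bd}(F,\cdot)$.
\end{lem}

\begin{proof}
Suppose that $\sigma_S=0$, and take $\zeta=(\rho_0-\rho)_+^2$. By \eqref{eq:collar}, with $\xi$ the unit normal of $S$, and since $A\rho_0\le1$,
\[
\dv_S(\zeta\nabla\rho)\le-c_0\zeta+(A\zeta+\partial_\rho\zeta)|\nabla_S\rho|^2\le-c_0\zeta.
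\]
Thus $\int_S\zeta\,d\Ha=0$, and $S$ is a compact subset of $\Omega$. The restriction of $D\chi_E$ to $S$ agrees locally with either $D\chi_E$ or $0$, so it is a closed $1$-form with compact support. It therefore equals $Dk$ for some compactly supported $k\in BV(\Omega)$. The function $\chi_E-k$ has trace $\chi_F$ and total variation $P(E,\Omega)-\Ha(S)$. Hence $\Ha(S)=0$, and so $S=\varnothing$.

For the second claim we may take $S=\partial E\cap\Omega$. Extend $\rho$ across $\bd$ as the signed distance, and let $\widetilde E=E\cup(F\times(-\delta,0])$ for a small $\delta>0$. Since $T\chi_E=\chi_F$, the perimeter of $\widetilde E$ does not charge $\bd$. Let $\zeta\ge0$ be smooth, supported near $\bd$, and positive on $\bd$. Let $\Psi_\eps$ be the flow of $\zeta\nabla\rho$. It moves points inward along the normal geodesics, so for small $\eps>0$ the set $\Psi_\eps(\widetilde E)$ coincides in $\Omega\setminus\Psi_\eps(\Omega)$ with the cylinder over $F$. In particular, its characteristic function has trace $\chi_F$. Computing its perimeter in $\Psi_\eps(\Omega)$ by the first variation formula, and in the remaining layer directly, we get
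\[
P(E,\Omega)\le P(\Psi_\eps(\widetilde E),\Omega)=P(E,\Omega)-\eps\sigma_S(\zeta)+\eps\int_{\bd}\zeta\,dP_{\bd}(F,\cdot)+o(\eps).
\]
Since $\zeta|_{\bd}$ is an arbitrary smooth positive function, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u$ and $u'$ be solutions, and put $F_t=\{f>t\}$, $E_t=\{u>t\}$, and $E_t'=\{u'>t\}$. By (F1) and the coarea formula, there is a set $I\subset\R$ of full measure such that, for $t\in I$, the set $F_t$ has finite perimeter and $E_t,E_t'$ are solution sets for it.

\medskip\noindent\emph{Claim.} If $s<t$ belong to $I$, and $E'\subset E$ are solution sets for $F_t$ and $F_s$ respectively, then $S:=\partial E\cap\partial E'\cap\Omega$ is empty.

\medskip\noindent\emph{Proof of claim.} At a point common to the reduced boundaries of $F_s$ and $F_t$, the function $f$ has no approximate limit. Since $f$ has no jump part, such points form an $\Ha^{n-2}$-null set \cite[Theorem~3.78]{AFP}. Thus $P_{\bd}(F_s,\cdot)$ and $P_{\bd}(F_t,\cdot)$ are mutually singular. By (F3), $S$ is relatively open and closed in both $\partial E\cap\Omega$ and $\partial E'\cap\Omega$. By Lemma~\ref{lem:sigma}, $\sigma_S$ is dominated by both perimeter measures. Hence $\sigma_S=0$ and $S=\varnothing$, proving the claim.

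\medskip
If the essential lower and upper limits of $u$ at some $x\in\Omega$ were different, then $x\in\partial E_s\cap\partial E_t$ for all $s<t$ strictly between them. This contradicts the claim. Since $u$ is locally bounded, it is continuous in $\Omega$, and so is $u'$.

For $s<t$ in $I$, the set $E_s\cup E_t'$ is a solution set for $F_s$ by (F2), and it contains $E_t'$. A point of $\partial E_t'\cap\Omega$ at which $u<s$ would lie on the boundaries of both sets, which the claim excludes. Letting $s\uparrow t$, we find that
\[
u\ge t\quad\text{on }\partial E_t'\cap\Omega\qquad\text{for all }t\in I.
\]
Now let $B\subset\Omega$ be a ball with $\sup_Bu<\inf_Bu'$. If $u'$ were not constant on $B$, then $\partial E_t'$ would meet $B$ for some $t\in I$ with $t>\inf_Bu'$, a contradiction. Thus $u'$ is locally constant on $\{u<u'\}$. Applying this to $-u'$ and $-u$, we see that $u$ is locally constant there too. For each $a>0$, the set $\{u'-u=a\}$ is therefore open and closed in $\Omega$. It is not all of $\Omega$, because $Tu=Tu'$, so it is empty. Hence $u'\le u$, and by symmetry $u=u'$.
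\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|\cdot\|$ be either of the norms on the data in the statement. In all cases $f\in W^{1,1}(\bd)$, so uniqueness and continuity follow from Theorem~\ref{thm:unique}.

Choose smooth $f_j\to f$ in $W^{1,1}(\bd)$ with $\|f_j\|\le C\|f\|$. By Remark~\ref{rem:exist}, there is a smooth solution $v_j$ of \eqref{eq:mse} with data $jf_j$. Put $u_j=v_j/j$. Proposition~\ref{prop:apriori} and the Poincar\'e inequality with a boundary term give
\begin{equation}\label{eq:uj}
\|u_j\|_{W^{1,p}(\Omega)}\le C(j^{-1}+\|f\|).
\end{equation}
With $w_j=(j^{-2}+|\nabla f_j|^2)^{1/2}$, inequality \eqref{eq:tail} at the level $j\lambda$ gives
\[
\int_{\{|\nabla u_j|>C\lambda\}}|\nabla u_j|\,d\mu\le C\int_{\bd}\min\{w_j,\,w_j^2/\lambda\}\,d\Ha.
\]
Since $(w_j)$ converges in $L^1(\bd)$, the right side tends to $0$ as $\lambda\to\infty$, uniformly in $j$. By the Dunford--Pettis theorem, a subsequence of $(u_j)$ converges weakly in $W^{1,1}(\Omega)$ to some $u$. The trace operator is bounded and linear on $W^{1,1}(\Omega)$, so $Tu=f$. The asserted bound on $\|u\|_{W^{1,p}(\Omega)}$ follows from \eqref{eq:uj}.

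It remains to show that $u$ is a solution. Let $u'\in BV(\Omega)$ have trace $f$, let $z_j$ be the field associated with $v_j$ in \eqref{eq:mse}, and let $\nu$ be the outer normal of $\bd$. Since $|z_j|\le1$, $\dv z_j=0$, and $\langle z_j,\nabla u_j\rangle\ge|\nabla u_j|-1/j$, we have
\[
\|Du'\|(\Omega)\ge\int_{\bd}f\langle z_j,\nu\rangle\,d\Ha\ge\int_\Omega|\nabla u_j|\,d\mu-\frac{\mu(\Omega)}{j}-\|f-f_j\|_{L^1(\bd)}.
\]
By lower semicontinuity, $\|Du'\|(\Omega)\ge\|Du\|(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Take $f_j$ as above, and now let $v_j$ solve \eqref{eq:mse} with data $f_j$. By the same argument, a subsequence converges weakly in $W^{1,1}(\Omega)$ to a function $v$ with trace $f$ which satisfies the asserted bound. If $v'\in W^{1,1}(\Omega)$ has trace $f$, then convexity and \eqref{eq:mse} give
\[
\int_\Omega\Bigl(\sqrt{1+|\nabla v'|^2}-\sqrt{1+|\nabla v_j|^2}\Bigr)d\mu\ge\int_\Omega\langle z_j,\nabla(v'-v_j)\rangle\,d\mu\ge-\|f-f_j\|_{L^1(\bd)}.
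\]
Thus $v$ is a minimizer by lower semicontinuity, and it is unique by strict convexity.
\end{proof}

\begin{remark}
The case $p=\infty$ extends the H\"older estimate of \cite{SWZ} to weighted and Riemannian problems. Let $u$ be a solution with data $f\in C^{0,\beta}(\bd)$, $0<\beta\le1$, or $f\in C^{1,\beta-1}(\bd)$, $1<\beta\le2$. Let $u_r$ be the solution whose data $f_r$ are a mollification of $f$ at scale $r$. By (F2) and uniqueness for the data $f_r\pm\|f-f_r\|_\infty$, we have $|u-u_r|\le\|f-f_r\|_\infty\le C_fr^\beta$. By Theorem~\ref{thm:main}, $|\nabla u_r|\le C_fr^{\beta-2}$. For two nearby points, we take $r^2$ equal to their distance and conclude that $u\in C^{0,\beta/2}(\overline\Omega)$.
\end{remark}

\end{document}
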